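\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}_m}
\newcommand{\ds}{\,d\sigma}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\title{On uniqueness and symmetry breaking in the optimal insulation eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded Lipschitz domain in $\R^n$. We study the distributions of a mass $m$ of insulating material on $\pO$ that minimize the decay rate of the temperature. Bucur, Buttazzo and Nitsch discovered that on a ball these distributions are not radial when $m$ is below a threshold $m_0$. First, we solve the problem on balls for every mass and in every dimension. For $m<m_0$ the optimal insulator is unique up to rotations. It covers a spherical cap, and its aperture and profile are given by a linear mixed eigenvalue problem. Every local minimizer is global, and in dimensions two and three the only other critical point is the uniform layer. Second, the cap shrinks strictly as $m$ decreases, but not to a point: on a disk, more than half of the boundary is always insulated. Third, we prove a converse of the symmetry breaking theorem. Among domains with connected analytic boundary, balls are the only ones on which uniqueness fails for arbitrarily small masses. As an application, on boxes other than cubes and on nearly round ellipsoids other than balls, symmetry is first broken and then restored as $m$ decreases. The classification on balls and the uniqueness theorems also cover convective heat transfer.
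\end{abstract}

\maketitle

{\bf Key words}: Optimal insulation, Symmetry breaking, Uniqueness, Mixed eigenvalue problem

{\bf 2020 AMS subject classification}: 49R05, 35P15, 35J25, 35B06, 35N25

\section{Introduction}

This paper concerns the following functional on a bounded connected Lipschitz domain $\Omega\subset\R^n$, $n\ge2$:
\begin{align}\label{lambdah}
\lambda(h)=\inf\Big\{\frac{\int_\Omega|\nabla u|^2\,dx+\int_{\pO}\frac{u^2}{b+h}\ds}{\int_\Omega u^2\,dx}:u\in H^1(\Omega)\setminus\{0\}\Big\}.
\end{align}
Here $b\ge0$ is a fixed constant, $h\ge0$ is a function on $\pO$, and $s^2/0$ means $+\infty$ if $s\neq0$ and $0$ if $s=0$. The number $\lambda(h)$ is the decay rate of the temperature of a body coated with a thin insulating layer of thickness proportional to $h$. The optimal insulation problem is
\begin{align}\label{problem}
\lambda_m=\min_{h\in\Hm}\lambda(h),\qquad \Hm=\Big\{h\in L^1(\pO):h\ge0,\ \int_{\pO}h\ds=m\Big\},\quad m>0.
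\end{align}
For $b=0$ this problem goes back to Friedman \cite{F} and Cox, Kawohl and Uhlig \cite{CKU}. For $b>0$ it models convection with heat transfer coefficient $1/b$, see \cite{DO}, or a lower bound on the thickness, see \cite{BBK}. We refer to \cite{BBN1} and \cite{CNT} for surveys, and to \cite{CV} for layers of positive thickness. Our starting point is the following result.

\begin{theoremA}[{\cite[Theorem 3.1]{BBN}}]
Let $\Omega$ be a ball and $b=0$. There is $m_0>0$ such that the solutions of \eqref{problem} are constant when $m>m_0$ and nonconstant when $m<m_0$.
\end{theoremA}

Della Pietra and Oliva \cite{DO} proved the analogue for $b>0$. The value of $m_0$ for $b=0$ was found in \cite{HLL}. Huang, Li, Li and Yao \cite{HLLY} derived it again from the Laplacian eigenvalue equation with constant Neumann data. They used that equation to describe the appearance of uninsulated gaps on other domains, including rectangular boxes, see also \cite{HLL2}.

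These works locate the threshold, and they leave two questions open. The first is what the optimal insulator of a ball is below the threshold. Spherical symmetrization produces an axially symmetric and monotone minimizer \cite{BBN,DO}, but it does not compare two such minimizers, and \eqref{problem} is not a convex problem. The geometry of the gaps has been explored numerically by Bartels and Buttazzo \cite{BB}. The second question is whether symmetry breaking at small mass is a general feature of \eqref{problem}. We answer both.

We write $P(\Omega)$ for the perimeter, $0=\mu_1<\mu_2\le\cdots$ for the Neumann eigenvalues and $\lambda_D$ for the first Dirichlet eigenvalue. Let $\Lambda=\lambda(0)$ be the first eigenvalue of the bare body, so that $\Lambda\le\lambda_D$ with equality when $b=0$. Let $\varphi>0$ be its eigenfunction, normalized in $L^2(\Omega)$. We call $h\in\Hm$
\begin{itemize}
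\item \emph{optimal} if $\lambda(h)=\lambda_m$;
\item \emph{locally optimal} if, for each $h'\in\Hm$, $\lambda(h+\eps(h'-h))\ge\lambda(h)$ for all small $\eps>0$;
\item \emph{critical} if $h=(u-b)_+$ on $\pO$, where $u\in H^1(\Omega)$ is positive in $\Omega$ and, for some $\lambda$,
\end{itemize}
\begin{align}\label{EL}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\frac{\partial u}{\partial\nu}=-1&\text{a.e. on }\pO\cap\{u>b\},\\
u+b\frac{\partial u}{\partial\nu}=0,\quad\big|\frac{\partial u}{\partial\nu}\big|\le1&\text{a.e. on }\pO\cap\{u\le b\}.
\end{cases}
\end{align}
Local minimizers in $L^1(\pO)$ are locally optimal, and locally optimal insulators are critical by Lemma \ref{variation}. The system \eqref{EL} is the equation of \cite{HLLY}, with the constant Neumann condition imposed on an unknown part of the boundary.

Our results come in three parts: the classification on balls, the dependence of the solution on the mass, and the behavior of other domains.

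\subsection{Optimal insulation of balls}
By scaling it suffices to treat the unit ball $B$. Let $\theta\in[0,\pi]$ be the angle between $x$ and $e_n$, and let $C_\alpha=\partial B\cap\{\theta<\alpha\}$. Let $\tau(\alpha)$ be the first eigenvalue, among functions odd in $x_1$, of the linear problem
\begin{align}\label{capproblem}
\begin{cases}
-\Delta W=\tau W&\text{in }B,\\
\frac{\partial W}{\partial\nu}=0&\text{on }C_\alpha,\\
W+b\frac{\partial W}{\partial\nu}=0&\text{on }\partial B\setminus C_\alpha.
\end{cases}
\end{align}
Its eigenfunction $W_\alpha$, normalized in $L^2(B)$ and positive in $B\cap\{x_1>0\}$, is bounded and smooth up to $C_\alpha$. We define a function on $\partial B$ and a number by
\begin{align*}
H_\alpha(\theta)=\int_{\min\{\theta,\alpha\}}^\alpha W_\alpha(e_1\sin s+e_n\cos s)\,ds,\qquad m_0=P(B)\Big(\frac{n-1}{\mu_2}-b\Big).
\end{align*}

\begin{theorem}\label{ball}
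Let $\Omega=B$, $n\ge2$, $b\ge0$ and $m>0$.
\begin{enumerate}
\item If $m>m_0$, the constant is the only optimal insulator.
\item If $m=m_0$, the optimal insulators are exactly $\frac{m_0}{P(B)}(1+\xi\cdot x)$ with $|\xi|\le1$.
\item If $m<m_0$, the optimal insulator is unique up to rotations. It is
\begin{align}\label{formula}
h_m=\frac{m\,H_\alpha}{\int_{\partial B}H_\alpha\ds},
\end{align}
where $\alpha=\alpha(m)\in(0,\pi)$ is the unique solution of $\tau(\alpha)=\lambda_m$. It is positive and strictly decreasing in $\theta$ on $C_\alpha$, and it vanishes elsewhere.
\item Every locally optimal insulator is optimal. If $n=2$ or $n=3$, every critical insulator is optimal or constant.
\end{enumerate}
\end{theorem}

Statement (1) is contained in the works quoted above, apart from the formula for $m_0$ when $b>0$, and we obtain it along the way. The main assertions are (3) and (4). Statement (3) reduces a nonconvex free boundary problem to a family of linear ones. Statement (4) shows that there are no spurious local minima, and it lists all positive solutions of \eqref{EL} of positive mass in the physical dimensions. The restriction to $n\le3$ is necessary, see Remark \ref{highdim}.

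The proof has two steps. Reflections show that a locally optimal insulator is monotone in $\theta$. This step follows the ideas of Pacella and Weth \cite{PW} and Brock \cite{Br} on foliated Schwarz symmetry. We then differentiate \eqref{EL} along a rotation. The derivative is the principal eigenfunction of \eqref{capproblem}, so $\lambda$ determines the cap. A similar use of a derivative as a Krein--Rutman eigenfunction gives uniqueness of steady states of aggregation equations in \cite{BDF} and \cite{K}.

\subsection{Dependence on the mass}
The next result describes the whole nonradial branch.

\begin{theorem}\label{branch}
Let $\Omega=B$ and $m_0>0$. There is a unique $\alpha_0\in(0,\pi)$ with $\tau(\alpha_0)=\Lambda$, and $m\mapsto\alpha(m)$ is an increasing homeomorphism of $(0,m_0)$ onto $(\alpha_0,\pi)$. Moreover,
\begin{align*}
\lim_{m\to0}\frac{h_m}{m}=\frac{H_{\alpha_0}}{\int_{\partial B}H_{\alpha_0}\ds}\ \text{ in }H^1(\partial B),\qquad
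\lim_{m\to m_0^-}h_m=\frac{m_0}{P(B)}(1+\cos\theta)\ \text{ uniformly}.
\end{align*}
If $n=2$ and $b=0$, then $\alpha_0>\pi/2$.
\end{theorem}

Thus the optimal design jumps at $m_0$, from the uniform layer to one that vanishes at a point and is twice as thick at the opposite point. At the other end of the branch there is no concentration. However little material is available, it is spread over a cap of definite size.

\subsection{Restoration of symmetry on other domains}
Let $p=-\partial\varphi/\partial\nu\in L^2(\pO)$ be the heat flux of the bare body. Let $M\subset\pO$ be the set where $p$ equals its essential supremum, with $M=\emptyset$ if $p$ is unbounded.

\begin{theorem}\label{general}
Let $\Omega$ be a bounded connected Lipschitz domain and $b\ge0$.
\begin{enumerate}
\item If $\lambda_m<\mu_2$, the optimal insulator of mass $m$ is unique.
\item If $\sigma(M)=0$, then for all small $m$ there is only one critical insulator $h_m$ of mass $m$, and hence only one optimal insulator. Moreover, $\sigma(\{h_m>0\})\to0$ as $m\to0$.
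\end{enumerate}
\end{theorem}

A unique optimal insulator inherits every symmetry of $\Omega$. So if $\sigma(M)=0$, symmetry can only be broken for $m$ in a compact subset of $(0,\infty)$. The bound $\mu_2$ in (1) is sharp by Theorem \ref{ball}(2). Concentration near the maxima of the flux was proved by Esposito and Riey \cite{ER} for the related convex problem with a heat source. For \eqref{problem} we use it to obtain uniqueness, through a reversed Cauchy--Schwarz inequality. This leads to a converse of Theorem A.

\begin{theorem}\label{rigidity}
Let $\pO$ be connected and real analytic. If $\Omega$ is not a ball, then $\sigma(M)=0$. Consequently, for $b=0$ the following are equivalent:
\begin{enumerate}
\item $\Omega$ is a ball;
\item there are arbitrarily small masses with more than one optimal insulator;
\item the area covered by optimal insulators does not tend to zero as $m\to0$.
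\end{enumerate}
\end{theorem}

Symmetry does break on some other domains, and then it must come back. We call a function even if it is invariant under $x\mapsto-x$.

\begin{corollary}\label{reentrant}
Let $b=0$. Let $\Omega$ be centered at the origin, and be either a rectangular box other than a cube, or an ellipsoid other than a ball whose axes are sufficiently close in ratio. Then the optimal insulator is unique and even for all small $m$ and for all large $m$, while for some intermediate $m$ no optimal insulator is even. On boxes this happens for all $m$ slightly below the mass at which $\lambda_m=\mu_2$.
\end{corollary}

\subsection*{Outline of the paper}
Section 2 collects the variational facts. Section 3 proves axial symmetry on balls. Theorem \ref{ball} is proved in Section 4 and Theorem \ref{branch} in Section 5. Section 6 contains the proofs of Theorems \ref{general} and \ref{rigidity}, and Section 7 treats boxes and ellipsoids.

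\section{First and second variations}

Throughout, we set
\[
Q_\lambda(u,v)=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv)\,dx,\qquad Q_\lambda(u)=Q_\lambda(u,u).
\]
We use freely that the trace map $H^1(\Omega)\to L^2(\pO)$ is compact. For every $h$ the infimum in \eqref{lambdah} is attained. If $u$ is a minimizer, so is $|u|$. Hence $\lambda(h)$ is simple, and its eigenfunction can be taken positive in $\Omega$.

For $t>0$, the minimum $J_t(s)=\min_{\eta\ge0}\big(\frac{s^2}{b+\eta}+t^2\eta\big)$ is attained only at $\eta=(|s|/t-b)_+$. The function $J_t$ is Lipschitz, and $J_t(s)$ increases to $s^2/b$ as $t\to\infty$. For $h\in\Hm$ we have
\begin{align}\label{dual}
\int_{\pO}\frac{u^2}{b+h}\ds\ge\int_{\pO}J_t(u)\ds-t^2m.
\end{align}
If $u$ has nonzero trace, there is a unique $t$ for which $h_u=(|u|/t-b)_+$ has mass $m$. For this $t$, equality holds in \eqref{dual} exactly when $h=h_u$. So $h_u$ is the unique minimizer of the left side over $\Hm$. For $b=0$ the minimum is $\frac1m(\int_{\pO}|u|\ds)^2$.

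The following facts are essentially in \cite{BBN,DO}. We include the short proof.

\begin{lemma}\label{basic}
Optimal insulators exist, and $m\mapsto\lambda_m$ is a decreasing homeomorphism of $(0,\infty)$ onto $(0,\Lambda)$. If $h_k\in\mathcal H_{m_k}$ and $m_k\to0$, then $\lambda(h_k)\to\Lambda$, and the normalized positive eigenfunctions converge to $\varphi$ weakly in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
The minimum over $\Hm$ of the left side of \eqref{dual} is the supremum over $t$ of the right side. It is therefore lower semicontinuous in $L^2(\pO)$, and the direct method gives existence and $\lambda_m>0$.

Constant insulators give $\lambda_m<\Lambda$ and $\lambda_m\le P(\Omega)^2/(m|\Omega|)$. The first bound shows that optimal eigenfunctions have nonzero trace. Adding a constant to an optimal $h$ then shows that $\lambda_m$ is strictly decreasing. Multiplying an optimal insulator of mass $m'>m$ by $m/m'$ gives $\lambda_m\le\frac{m'}m\lambda_{m'}$, so $\lambda_m$ is continuous.

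Finally, $\lambda(h_k)\le\Lambda$. By \eqref{dual}, any weak limit $u$ of the eigenfunctions satisfies $\int_\Omega|\nabla u|^2+\int_{\pO}J_t(u)\le\liminf\lambda(h_k)$ for every $t$. Letting $t\to\infty$ gives $u=\varphi$ and $\lambda(h_k)\to\Lambda$.
\end{proof}

Let $h$ be critical and put $q=-\partial u/\partial\nu$. Then \eqref{EL} means that
\begin{align}\label{weak}
Q_\lambda(u,\zeta)=-\int_{\pO}q\zeta\ds\qquad\text{for all }\zeta\in H^1(\Omega),
\end{align}
and that almost everywhere on $\pO$,
\begin{align}\label{flux}
|q|\le1,\qquad q=1\text{ on }\{h>0\},\qquad u=bq+h=(b+h)q.
\end{align}
If $b>0$, this says $q=\min\{u/b,1\}$. Thus $u$ is a positive eigenfunction for \eqref{lambdah}, so $\lambda=\lambda(h)$, and $h=h_u$ with $t=1$. We also have $\lambda<\Lambda$. Otherwise $\varphi$ would minimize \eqref{lambdah} too, so it would be a multiple of $u$ with $\int_{\pO}\frac{\varphi^2}{b+h}=\int_{\pO}\frac{\varphi^2}{b}$. This is impossible, since $u>0$ on $\{h>0\}$.

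We call a pair $(v,\eta)\in H^1(\Omega)\times L^1(\pO)$ \emph{admissible} if $|\eta|\le Ch$ for some constant $C$ and
\[
S(v,\eta):=Q_\lambda(v)+\int_{\pO}\frac{(v-\eta)^2}{b+h}\ds<\infty.
\]

\begin{lemma}\label{variation}
If $h$ is locally optimal, then it is critical, and $S(v,\eta)\ge0$ for every admissible pair with $\int_{\pO}\eta\ds=0$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(h)$ and let $u$ be a positive eigenfunction. Moving $h$ towards the constant shows that $\lambda\le\lambda(\eps m/P(\Omega))<\Lambda$ for small $\eps$. So $u$ has nonzero trace.

Let $h'\in\Hm$ and $\zeta\in H^1(\Omega)$. Test the inequality $\lambda(h+\eps(h'-h))\ge\lambda$ with $u+\eps(\zeta-u)$, and use the joint convexity of $(s,\eta)\mapsto s^2/(b+\eta)$. Since $Q_\lambda(u)=-\int_{\pO}\frac{u^2}{b+h}$, the terms of first order in $\eps$ give
\begin{align}\label{first}
2Q_\lambda(u,\zeta)+\int_{\pO}\frac{u^2}{b+h}\ds+\int_{\pO}\frac{\zeta^2}{b+h'}\ds\ge0.
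\end{align}
The choice $\zeta=u$ shows that $h=h_u$. We scale $u$ so that $t=1$. If $b>0$, the eigenvalue equation is \eqref{weak} with $q=u/(b+h)=\min\{u/b,1\}$.

If $b=0$, we minimize \eqref{first} over $h'$ and get $2Q_\lambda(u,\zeta)+m+\frac1m(\int_{\pO}|\zeta|)^2\ge0$. Replacing $\zeta$ by its real multiples gives $|Q_\lambda(u,\zeta)|\le\int_{\pO}|\zeta|$. By the Hahn--Banach theorem, \eqref{weak} holds with some $|q|\le1$. Since $\int_{\pO}qu=-Q_\lambda(u)=m=\int_{\pO}u$, we have $q=1$ on $\{u>0\}$. So $h$ is critical in both cases.

Now let $(v,\eta)$ be admissible with $\int_{\pO}\eta=0$. By \eqref{flux} we have $q\eta=\eta$, and for small $\eps$
\[
\frac{(u+\eps v)^2}{b+h+\eps\eta}=\frac{u^2}{b+h}+\eps(2qv-\eta)+\eps^2\frac{(v-\eta)^2}{b+h+\eps\eta}.
\]
Where $b+h=0$, all terms vanish. We integrate over $\pO$ and add $Q_\lambda(u+\eps v)$. The result is nonnegative for small $\eps>0$, because $\lambda(h+\eps\eta)\ge\lambda$. The terms of order $0$ and $1$ vanish by \eqref{weak}. Dividing by $\eps^2$ and using dominated convergence, we obtain $S(v,\eta)\ge0$.
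\end{proof}

We will also need mixed eigenvalues. For measurable $\Gamma\subset\pO$, let
\[
E_\Gamma(v)=\int_\Omega|\nabla v|^2\,dx+\int_{\pO\setminus\Gamma}\frac{v^2}{b}\ds,\qquad V_\Gamma=\{v\in H^1(\Omega):E_\Gamma(v)<\infty\}.
\]
For $b=0$, the space $V_\Gamma$ consists of the functions vanishing a.e. on $\pO\setminus\Gamma$. Let $\tau_1(\Gamma)\le\tau_2(\Gamma)\le\cdots$ be the eigenvalues of $E_\Gamma$ in $L^2(\Omega)$. They do not increase when $\Gamma$ grows. Also $\tau_2(\pO)=\mu_2$, and $\tau_2(\emptyset)>\tau_1(\emptyset)=\Lambda$.

\begin{lemma}\label{lsc}
Suppose $\sigma(\Gamma_k\setminus\Gamma)\to0$. If $v_k\rightharpoonup v$ in $H^1(\Omega)$, then $E_\Gamma(v)\le\liminf E_{\Gamma_k}(v_k)$. Moreover, $\tau_2(\Gamma)\le\liminf\tau_2(\Gamma_k)$.
\end{lemma}

\begin{proof}
The traces converge in $L^2(\pO)$, so $\int_{\Gamma_k\setminus\Gamma}v_k^2\to0$. Hence $\int_{\pO\setminus\Gamma}v^2\le\liminf\int_{\pO\setminus\Gamma_k}v_k^2$, which gives the first claim. For the second, apply the first to linear combinations of two orthonormal eigenfunctions of $\tau_1(\Gamma_k)$ and $\tau_2(\Gamma_k)$, and use the min-max principle.
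\end{proof}

\section{Symmetry of critical insulators on balls}

In Sections 3--5, $\Omega=B$. Recall that $\mu_2=\dots=\mu_{n+1}<\lambda_D$, with eigenfunctions $f(|x|)\,\xi\cdot x$, $\xi\in\R^n$. We call a critical insulator \emph{monotone} if $u$ depends only on $r=|x|$ and $\theta$, and is nonincreasing in $\theta$.

\begin{proposition}\label{symmetry}
Let $h$ be critical on $B$. If $h$ is locally optimal, or if $\lambda(h)<\mu_{n+2}$, then $h$ is monotone after a rotation. In particular, this holds for every critical insulator when $n=2$ or $n=3$.
\end{proposition}

\begin{proof}
For a unit vector $e$, write $w^e(x)=w(x-2(x\cdot e)e)$ and $B_e=B\cap\{x\cdot e>0\}$. Put
\[
A_e=(u-u^e)_+\mathbf 1_{\{x\cdot e>0\}}\in H^1(B),\qquad\eta_e=(h-h^e)_+\mathbf 1_{\{x\cdot e>0\}}.
\]
Then $0\le\eta_e\le h$, and $\eta_e=0$ where $A_e=0$. Testing the equations of $u$ and $u^e$ with $A_e$ gives
\[
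Q_\lambda(A_e)=-\int_{\partial B}(q-q^e)A_e\ds.
\]
On $\partial B\cap\{A_e>0\}$ we have $q\ge q^e$ and $h\ge h^e$. By \eqref{flux}, $A_e-\eta_e=b(q-q^e)\in[0,A_e]$ there. Hence $\frac{(A_e-\eta_e)^2}{b+h}\le(q-q^e)A_e$. So $(A_e,\eta_e)$ is admissible, and
\begin{align}\label{negative}
Q_\lambda(A_e)\le S(A_e,\eta_e)\le0.
\end{align}

We claim that $u-u^e$ does not change sign in $B_e$. Suppose it does. Then $A_e$ and $A_{-e}$ are both nonzero.

Assume first that $h$ is locally optimal. Choose $(s,t)\ne(0,0)$ such that $\eta=s\eta_e+t\eta_{-e}$ has zero integral, and let $v=sA_e+tA_{-e}$. The two pairs live on opposite half balls, so $S(v,\eta)\le0$ by \eqref{negative}. By Lemma \ref{variation}, $S(v+\zeta,\eta)\ge0$ for all $\zeta\in C_c^\infty(B)$. It follows that $S(v,\eta)=0$ and $-\Delta v=\lambda v$ in $B$. Thus $v$ is analytic in $B$. But $v\not\equiv0$, while $v$ vanishes on the nonempty open set $\{u<u^e\}$. This is a contradiction.

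Assume next that $\lambda<\mu_{n+2}$. The four functions $A_{\pm e}$ and $(A_{\pm e})^e$ are nonzero on disjoint sets. Hence
\[
v=s\big(A_e-(A_e)^e\big)+t\big(A_{-e}-(A_{-e})^e\big)
\]
satisfies $Q_\lambda(v)\le0$. Since $v^e=-v$, the function $v$ is orthogonal to constants and to $f(r)\,\xi\cdot x$ for $\xi\perp e$. Choose $(s,t)\neq(0,0)$ so that it is also orthogonal to $f(r)\,e\cdot x$. Then $Q_\lambda(v)\ge(\mu_{n+2}-\lambda)\int_Bv^2>0$, again a contradiction. The claim is proved.

Let $z=\int_Bu\,x\,dx$, and rotate so that $z=|z|e_n$. We have $z\cdot e=\int_{B_e}(u-u^e)\,x\cdot e\,dx$. By the claim, $u\ge u^e$ in $B_e$ whenever $z\cdot e\ge0$. Given distinct $x,y\in B$ with $|x|=|y|$ and $x_n\ge y_n$, take $e=(x-y)/|x-y|$. This gives $u(x)\ge u(y)$, so $h$ is monotone.

The last statement follows from $\lambda(h)<\lambda_D$ and the classical values of the eigenvalues. For $n=2$, $\sqrt{\lambda_D}=2.404\ldots$ and $\sqrt{\mu_4}=3.054\ldots$. For $n=3$, $\sqrt{\lambda_D}=\pi$ and $\sqrt{\mu_5}=3.342\ldots$.
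\end{proof}

\section{The mixed problem on caps and proof of Theorem \ref{ball}}

For $\alpha\in[0,\pi]$, the eigenvalue $\tau(\alpha)$ of \eqref{capproblem} is the minimum of $E_{C_\alpha}(W)/\int_BW^2$ over functions odd in $x_1$. It is the principal eigenvalue of a problem on the half ball $B^+=B\cap\{x_1>0\}$. So it is simple in the odd class, and every odd eigenfunction that is nonnegative in $B^+$ is a multiple of $W_\alpha$. By Hopf's lemma, $W_\alpha>0$ on $C_\alpha\cap\{x_1>0\}$.

\begin{lemma}\label{tau}
The function $\tau$ is strictly decreasing and right continuous, with $\tau(0)>\Lambda$ and $\tau(\pi)=\mu_2$.
\end{lemma}

\begin{proof}
Clearly $\tau$ is nonincreasing, and Lemma \ref{lsc} gives right continuity. We have $\tau(\pi)=\mu_2$ by the form of the Neumann eigenfunctions, and $\tau(0)>\Lambda$ because $\Lambda$ is simple and $\varphi$ is radial.

Suppose $\tau(\alpha)=\tau(\alpha')$ with $\alpha<\alpha'$. Then $W_\alpha$ is also a minimizer for $\alpha'$, and $E_{C_\alpha}(W_\alpha)=E_{C_{\alpha'}}(W_\alpha)$. So both $W_\alpha$ and its normal derivative vanish on the band $\partial B\cap\{\alpha<\theta<\alpha'\}$. Its extension by zero across the band solves the Helmholtz equation. By analyticity $W_\alpha\equiv0$, which is absurd.
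\end{proof}

The next lemma linearizes \eqref{EL}. It needs no regularity of the free boundary.

\begin{lemma}\label{linear}
Let $h$ be critical on $B$, $\Gamma=\{h>0\}$ and $W=x_1\partial_nu-x_n\partial_1u$. Then $W\in V_\Gamma$, and
\begin{align}\label{lineq}
E_\Gamma(W,\zeta)=\lambda\int_BW\zeta\,dx\qquad\text{for all }\zeta\in V_\Gamma.
\end{align}
Moreover, the trace of $u$ belongs to $H^1(\partial B)$, and its derivative along $x_1\partial_n-x_n\partial_1$ is the trace of $W$.
\end{lemma}

\begin{proof}
Let $R_s$ be the rotations generated by $x_1\partial_n-x_n\partial_1$, and put $u_s=u\circ R_s$, $q_s=q\circ R_s$. By \eqref{flux}, $(q_s-q)(u_s-u)\ge0$ on $\partial B$. Hence $Q_\lambda(u_s-u)\le0$, and so
\[
\int_B|\nabla(u_s-u)|^2\,dx\le\lambda\int_B(u_s-u)^2\,dx\le\lambda s^2\int_B|\nabla u|^2\,dx.
\]
Therefore $(u_s-u)/s\to W$ weakly in $H^1(B)$ and strongly in $L^2(\partial B)$. The same holds for the rotations in any other plane. This proves the last assertion, and it implies that $W=0$ a.e. on $\partial B\cap\{u=b\}$.

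If $b>0$, the chain rule for $q=\min\{u/b,1\}$ gives $(q_s-q)/s\to b^{-1}W\mathbf 1_{\partial B\setminus\Gamma}$ in $L^2(\partial B)$. Then \eqref{lineq} follows from \eqref{weak}.

If $b=0$, then $W=0$ a.e. on $\partial B\setminus\Gamma$, so $W\in V_\Gamma$. For $0\le\zeta\in V_\Gamma$ we have
\[
Q_\lambda(u_s-u,\zeta)=\int_\Gamma(1-q_s)\zeta\ds\ge0
\]
for both signs of $s$. Dividing by $s$ and letting $s\to0^\pm$, we get $Q_\lambda(W,\zeta)=0$. A general $\zeta\in V_\Gamma$ is the difference of its positive and negative parts.
\end{proof}

\begin{proposition}\label{monotone}
Let $h\in\Hm$ be a monotone critical insulator on $B$ and $\lambda=\lambda(h)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $h$ is constant. Its value is determined by $\lambda$, and $m=m_0$ if $\lambda=\mu_2$.
\item[(b)] $\lambda=\mu_2$, $m=m_0$, and $h=\frac{m_0}{P(B)}(1+s\cos\theta)$ with $0<s\le1$.
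\item[(c)] $\lambda=\tau(\alpha)>\mu_2$ for some $\alpha\in(0,\pi)$, and $h$ is a positive multiple of $H_\alpha$.
\end{enumerate}
For each $\lambda$ there is at most one insulator of type (c), regardless of its mass.
\end{proposition}

\begin{proof}
Let $\psi$ be the radial solution of $-\Delta\psi=\lambda\psi$ with $\psi(0)=1$. The spherical mean $\bar u$ of $u$ equals $u(0)\psi$. Averaging $u-bq=h$ over $\partial B$ gives
\begin{align}\label{psi}
u(0)\big(\psi(1)+b\psi'(1)\big)=\frac m{P(B)}>0.
\end{align}
If $q\equiv1$, then $u(0)\psi'(1)=-1$, and hence
\begin{align}\label{mass}
m=P(B)\Big(-\frac{\psi(1)}{\psi'(1)}-b\Big).
\end{align}
For $\lambda=\mu_2$, the derivative $\partial_1\psi$ is a Neumann eigenfunction, so $\psi''(1)=0$. The radial equation then gives $(n-1)\psi'(1)+\mu_2\psi(1)=0$, and the right side of \eqref{mass} equals $m_0$. If $u$ is radial, then $h$ is a positive constant and $q\equiv1$, so (a) holds.

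Suppose $u$ is not radial. Up to a null set, $\{h>0\}$ is a cap $C_\alpha$ with $\alpha\in(0,\pi]$. Write $x'=(x_1,\dots,x_{n-1})$. Then
\begin{align}\label{W}
W=x_1\partial_nu-x_n\partial_1u=-\frac{x_1}{|x'|}\,\partial_\theta u
\end{align}
is nonzero, odd in $x_1$ and nonnegative in $B^+$. By Lemma \ref{linear},
\[
\lambda=\tau(\alpha),\qquad W=cW_\alpha\quad\text{for some }c>0.
\]

If $\alpha=\pi$, then $\lambda=\mu_2$ and $q\equiv1$. So $m=m_0$, and $u-\bar u$ is a Neumann eigenfunction. Since $h$ is nonnegative and monotone, (b) holds.

If $\alpha<\pi$, then $\lambda>\mu_2$ by Lemma \ref{tau}. By Lemma \ref{linear}, the trace of $u$ is locally absolutely continuous in $\theta\in(0,\pi)$, so it equals $b$ at $\theta=\alpha$. Integrating \eqref{W} along a meridian gives $h=cH_\alpha$. So (c) holds.

Finally, let $h_1,h_2$ be of type (c) with the same $\lambda$, and let $u_i,q_i$ be the associated functions. By Lemma \ref{tau} they have the same $\alpha$. By \eqref{W}, $\partial_\theta(u_1-cu_2)=0$ for some $c>0$. So $u_1-cu_2=a\psi$ for some $a\in\R$. On $\partial B\setminus C_\alpha$, which has positive measure, $u_i=bq_i$. Thus $a(\psi(1)+b\psi'(1))=0$, and $a=0$ by \eqref{psi}. On $C_\alpha$ we have $q_1=q_2=1$, so $c=1$. Hence $u_1=u_2$.
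\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
For $\lambda\in(0,\Lambda)$, let $\mathcal L(\lambda)$ be the set of all rotations of monotone critical insulators with eigenvalue $\lambda$, of any mass, with the constant left out if $\lambda>\mu_2$.

Every locally optimal $h$ belongs to $\mathcal L(\lambda(h))$. By Lemma \ref{variation} and Proposition \ref{symmetry}, we only have to exclude a constant $h$ with $\lambda(h)>\mu_2$. In that case take $v=f(r)x_n$ and $\eta=v|_{\partial B}$. This pair is admissible and $\int_{\partial B}\eta=0$, while $S(v,\eta)=(\mu_2-\lambda(h))\int_Bv^2<0$. This contradicts Lemma \ref{variation}.

By Proposition \ref{monotone}, all members of $\mathcal L(\lambda)$ have the same mass. By Lemma \ref{basic}, $\lambda=\lambda_m$ for exactly one $m$, and the optimal insulators of this mass lie in $\mathcal L(\lambda)$. Therefore
\begin{align}\label{list}
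\mathcal L(\lambda_m)\text{ is exactly the set of optimal insulators of mass }m.
\end{align}
Together with Proposition \ref{symmetry}, this proves (4).

It remains to locate the threshold. If $\Lambda>\mu_2$, then \eqref{list} and Proposition \ref{monotone} show that $m_0>0$ and $\lambda_{m_0}=\mu_2$. Conversely, suppose $m_0>0$ and let $|\xi|\le1$. Take $\psi$ with $\lambda=\mu_2$, and put
\[
u=-\frac{\psi}{\psi'(1)}+\frac{m_0}{P(B)}\frac{f(r)}{f(1)}\,\xi\cdot x.
\]
Then $-\Delta u=\mu_2u$, $\partial u/\partial\nu=-1$, and $u=b+\frac{m_0}{P(B)}(1+\xi\cdot x)\ge b$ on $\partial B$. Since $\mu_2<\lambda_D$, the maximum principle gives $u>0$ in $B$. So the insulators in (2) are critical. This implies $\mu_2<\Lambda$, and they all belong to $\mathcal L(\mu_2)$.

Thus in all cases $\lambda_m-\mu_2$ has the same sign as $m_0-m$. Statements (1)--(3) now follow from \eqref{list} and Proposition \ref{monotone}. The strict monotonicity of $h_m$ follows from the positivity of $W_\alpha$ on $C_\alpha\cap\{x_1>0\}$.
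\end{proof}

\begin{remark}\label{highdim}\rm
For $n\ge4$, $b=0$ and small $m$, there are critical insulators that are neither constant nor optimal. Let $k=\sqrt{\lambda_D}$ and $v=r^{1-n/2}J_{n/2+1}(kr)Y$, where $Y$ is a spherical harmonic of degree two. The Bessel recurrences and $J_{n/2-1}(k)=0$ give
\[
Q_{\lambda_D}(v)=\Big(\frac{\lambda_D}{n}-n\Big)\int_{\partial B}v^2\ds.
\]
The test function $1-r^2$ gives $\lambda_D<n(n+4)/2\le n^2$, so this quantity is negative. Now minimize $\lambda(h)$ over even $h\in\Hm$. The proof of Lemma \ref{variation} applies to even variations. The bound $|Q_\lambda(u,\zeta)|\le\int_{\partial B}|\zeta|$ extends to all $\zeta$ by taking even parts, so the minimizer is critical. For small $m$ it is not constant, since $S(v,v|_{\partial B})<0$ at the constant. It is not optimal by Theorem \ref{ball}(3).
\end{remark}

\section{Proof of Theorem \ref{branch}}

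\begin{proof}[Proof of Theorem \ref{branch}]
\emph{The aperture.} We have $\tau(\alpha(m))=\lambda_m$, and $\lambda_m$ decreases from $\Lambda$ to $\mu_2$ on $(0,m_0)$. By Lemma \ref{tau}, $\alpha(m)$ is strictly increasing, and its range is the interval $\{\alpha<\pi:\tau(\alpha)<\Lambda\}$. Hence it is a homeomorphism onto an open interval $(\alpha_0,\pi)$. Right continuity gives $\tau(\alpha_0)=\Lambda$, and $\alpha_0>0$ because $\tau(0)>\Lambda$.

\emph{The limit $m\to0$.} The functions $W_{\alpha(m)}$ are bounded in $H^1(B)$. By Lemma \ref{lsc}, any weak limit $W$ satisfies $E_{C_{\alpha_0}}(W)\le\Lambda=\tau(\alpha_0)$. It is also odd in $x_1$, normalized, and nonnegative in $B^+$. So $W=W_{\alpha_0}$, and the traces converge in $L^2(\partial B)$.

By \eqref{W}, the trace of $W_{\alpha(m)}$ has the form $\frac{x_1}{|x'|}Z_m(\theta)$. Hence the trace of $W_{\alpha_0}$ has the form $\frac{x_1}{|x'|}Z_0(\theta)$, and $Z_m\to Z_0$ in $L^2(\partial B)$. It follows that $\partial_\theta H_{\alpha(m)}=-Z_m\mathbf 1_{C_{\alpha(m)}}$ converges in $L^2(\partial B)$ to $-Z_0\mathbf 1_{C_{\alpha_0}}$. For small $m$, all the $H_{\alpha(m)}$ vanish on a fixed cap around $-e_n$. By the Poincar\'e inequality, $H_{\alpha(m)}\to H_{\alpha_0}$ in $H^1(\partial B)$. Now use \eqref{formula}.

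\emph{The limit $m\to m_0^-$.} Let $u_m$ be the solution of \eqref{EL} associated with $h_m$. Taking $\zeta=1$ and $\zeta=u_m$ in \eqref{weak} gives
\[
\lambda_m\int_Bu_m\,dx\le P(B),\qquad\int_B|\nabla u_m|^2\,dx\le\lambda_m\int_Bu_m^2\,dx.
\]
By interpolation, $u_m$ is bounded in $H^1(B)$. The Neumann data are bounded by $1$, so $u_m$ is bounded in $C^\gamma(\overline B)$ for some $\gamma>0$, see \cite{N}.

Let $u$ be a uniform limit of a subsequence. Since $\alpha(m)\to\pi$, we have $-\Delta u=\mu_2u$, $\partial u/\partial\nu=-1$, and $u\ge b$ on $\partial B$. Subtracting the spherical mean leaves an axially symmetric Neumann eigenfunction. So the limit of $h_m$ is $\frac{m_0}{P(B)}(1+s\cos\theta)$ for some $s$. Every $h_m$ vanishes at $-e_n$, and therefore $s=1$.

\emph{The disk.} Let $n=2$, $b=0$ and $k^2=\lambda_D\in(5.78,5.79)$. It suffices to prove $\tau(\pi/2)>\lambda_D$. So let $W\in V_{C_{\pi/2}}$ be nonzero and odd in $x_1$. We must show that $Q_{\lambda_D}(W)>0$. This is clear if $W$ has zero trace.

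Otherwise, let $\theta\in(-\pi,\pi)$ be the signed angle, and write the trace as $g=\sum_{l\ge1}a_l\sin l\theta$. Among odd functions with trace $g$, the form $Q_{\lambda_D}$ is minimized by the solution of the Helmholtz equation. Hence
\[
Q_{\lambda_D}(W)\ge\pi\sum_{l\ge1}d_la_l^2,\qquad d_l=\frac{kJ_l'(k)}{J_l(k)}=\min_{y(1)=1}\int_0^1\Big(y'^2+\frac{l^2y^2}{r^2}-k^2y^2\Big)r\,dr.
\]
The numbers $d_l$ increase with $l$. The Bessel recurrences and $J_0(k)=0$ give
\[
d_1=-1,\qquad d_2=\frac{k^2}2-2>0.89,\qquad d_3=\frac{k^2}{4-k^2/2}-3>2.2.
\]
The function $\operatorname{sign}(\cos\theta)\sin\theta$ is odd and $\pi$-periodic. So it equals $\sum_{l\text{ even}}c_l\sin l\theta$, where $\sum c_l^2=1$ and $c_2=\frac8{3\pi}$. It coincides with $\sin\theta$ on $C_{\pi/2}$, outside which $g$ vanishes. Thus $a_1=\sum_{l\text{ even}}c_la_l$, and the Cauchy--Schwarz inequality gives
\[
a_1^2\le\Big(\frac{c_2^2}{d_2}+\frac{1-c_2^2}{d_3}\Big)\sum_{l\text{ even}}d_la_l^2\le0.94\sum_{l\text{ even}}d_la_l^2.
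\]
Since $g\not\equiv0$, we conclude that $\sum_{l\ge1}d_la_l^2>0$.
\end{proof}

\section{Uniqueness on general domains}

We return to a bounded connected Lipschitz domain $\Omega$. The following criterion replaces convexity. Its proof uses the reversed Cauchy--Schwarz inequality for quadratic forms with one negative direction.

\begin{proposition}\label{criterion}
Let $h\in\Hm$ be critical, and let $\Gamma\supset\{h>0\}$ satisfy $\tau_2(\Gamma)>\lambda(h)$. Then $\lambda(h')>\lambda(h)$ for every $h'\in\Hm\setminus\{h\}$ that vanishes outside $\Gamma$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda(h)$. Suppose that $h'\in\Hm$ vanishes outside $\Gamma$ and $\lambda(h')\le\lambda$. Let $v$ be its first eigenfunction. Consider the form $F(z)=E_\Gamma(z)-\lambda\int_\Omega z^2$ on $V_\Gamma$, a space containing $u$ and $v$. By \eqref{weak} and \eqref{flux}, $F(u,z)=-\int_\Gamma qz\ds$ for all $z\in V_\Gamma$. Hence
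\[
-F(u)=b\int_\Gamma q^2\ds+m>0,\qquad-F(v)\ge\int_\Gamma\frac{v^2}{b+h'}\ds.
\]
Since $|q|\le1$ and $h'$ has mass $m$,
\[
F(u,v)^2\le\int_\Gamma q^2(b+h')\ds\int_\Gamma\frac{v^2}{b+h'}\ds\le F(u)F(v).
\]
So $F\le0$ on the span of $u$ and $v$. As $\tau_2(\Gamma)>\lambda$, this span is one dimensional, and $v$ is a multiple of $u$. Now $\lambda(h')\le\lambda$ gives $\int_{\pO}\frac{u^2}{b+h'}\le\int_{\pO}\frac{u^2}{b+h}$. Therefore $h'=h_u=h$.
\end{proof}

We next show that the insulated set is small when the mass is small. For $b=0$ we use a theorem of Ne\v cas, see \cite[Theorem 4.24]{McL}: if $v\in H_0^1(\Omega)$ and $\Delta v\in L^2(\Omega)$, then
\begin{align}\label{necas}
\|\partial v/\partial\nu\|_{L^2(\pO)}\le C\|\Delta v\|_{L^2(\Omega)}.
\end{align}

\begin{lemma}\label{localization}
Suppose $\sigma(M)=0$. If $h_k\in\mathcal H_{m_k}$ are critical and $m_k\to0$, then the sets $\Gamma_k=\{h_k>0\}$ satisfy $\sigma(\Gamma_k)\to0$.
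\end{lemma}

\begin{proof}
Write $\lambda_k=\lambda(h_k)$, and let $u_k$ be the positive eigenfunction normalized in $L^2(\Omega)$. Then $-\partial u_k/\partial\nu=t_kq_k$, where $t_k>0$ and $q_k$ is the flux in \eqref{flux}. By Lemma \ref{basic}, $\lambda_k\to\Lambda$ and $u_k\rightharpoonup\varphi$. For Lipschitz $\zeta\ge0$,
\[
\int_{\pO}p\zeta\ds=-\lim Q_{\lambda_k}(u_k,\zeta)=\lim\int_{\pO}t_kq_k\zeta\ds\le\liminf t_k\int_{\pO}\zeta\ds.
\]
Hence $\liminf t_k\ge T_*:=\operatorname{ess\,sup}p$.

We claim that there are functions $p_k\to p$ in $L^2(\pO)$ such that
\begin{align}\label{key}
\int_{\Gamma_k}(t_k-p_k)\ds\le0.
\end{align}
If $b>0$, take $p_k=u_k/b$, which exceeds $t_k$ on $\Gamma_k$.

If $b=0$, let $v_k\in H_0^1(\Omega)$ solve $-\Delta v_k=\lambda_ku_k$, and take $p_k=-\partial v_k/\partial\nu$. Then $p_k\to p$ by \eqref{necas}. The function $z=u_k-v_k$ is harmonic and has the same trace as $u_k$. Testing with $\zeta_\eps=\min\{z_+/\eps,1\}$ gives
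\[
0\le\int_\Omega\nabla z\cdot\nabla\zeta_\eps\,dx=\int_{\pO}(p_k-t_kq_k)\zeta_\eps\ds.
\]
Letting $\eps\to0$ proves \eqref{key}.

By \eqref{key}, $\limsup\int_{\Gamma_k}(T-p)\ds\le0$ for every $T<T_*$. If $T_*=\infty$, this gives $\limsup\sigma(\Gamma_k)\le\|p\|_{L^1}/T$ for every $T>0$. If $T_*<\infty$, it gives $\int_{\Gamma_k}(T_*-p)\ds\to0$, and $T_*-p>0$ almost everywhere. In both cases $\sigma(\Gamma_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For (1), apply Proposition \ref{criterion} to an optimal insulator, with $\Gamma=\pO$.

For (2), suppose that $h_k\ne h_k'$ are critical insulators of the same mass $m_k\to0$. Let $\Gamma_k=\{h_k>0\}\cup\{h_k'>0\}$. By Lemmas \ref{localization} and \ref{lsc},
\[
\liminf\tau_2(\Gamma_k)\ge\tau_2(\emptyset)>\Lambda.
\]
Both $\lambda(h_k)$ and $\lambda(h_k')$ are below $\Lambda$. For large $k$, Proposition \ref{criterion} then gives both $\lambda(h_k')>\lambda(h_k)$ and $\lambda(h_k)>\lambda(h_k')$, which is absurd. The statement on the area is Lemma \ref{localization}.
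\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
The eigenfunction $\varphi$ is analytic up to the boundary by \cite{MN}, so $p$ is analytic on the connected manifold $\pO$. If $\sigma(M)>0$, then $p$ is constant. The function $w=\varphi-bp$ then solves
\[
-\Delta w=\Lambda(w+bp)\ \text{ in }\Omega,\qquad w=0\ \text{ and }\ \frac{\partial w}{\partial\nu}=-p\ \text{ on }\pO.
\]
It is positive in $\Omega$, because it is superharmonic and nonconstant. Serrin's theorem \cite{S} states that if a bounded $C^2$ domain carries a positive $C^2(\overline\Omega)$ solution of $-\Delta w=g(w)$, with $g$ of class $C^1$, zero Dirichlet data and constant Neumann data, then it is a ball. This proves the first assertion.

Let $b=0$. If $\Omega$ is not a ball, (2) and (3) fail by Theorem \ref{general}. If $\Omega$ is a ball, then $m_0>0$, and (2) and (3) hold by Theorems \ref{ball} and \ref{branch}.
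\end{proof}

\section{Application to boxes and ellipsoids}

\begin{proof}[Proof of Corollary \ref{reentrant}]
On each face of a box, $p$ is a nonconstant product of cosines, so $\sigma(M)=0$. On an ellipsoid other than a ball, $\sigma(M)=0$ by Theorem \ref{rigidity}. Theorem \ref{general} gives uniqueness, and hence evenness, for small and for large $m$. It remains to break the symmetry.

Let $\Omega=\prod_{i=1}^n(-a_i,a_i)$ with $a_1\ge\dots\ge a_n$ and $a_1>a_n$, so that $\mu_2=(\pi/2a_1)^2$. We use the solution with constant Neumann data from \cite[Section 4]{HLLY},
\[
u_c=\frac1{\sqrt c}\sum_{i=1}^n\frac{\cos(\sqrt c\,x_i)}{\sin(\sqrt c\,a_i)}.
\]
At $c=\mu_2$, all terms are nonnegative on $\overline\Omega$ and the last one is positive. So for $c$ near $\mu_2$, the trace $h_c$ of $u_c$ is a positive, even, critical insulator with $\lambda(h_c)=c$. Its mass
\[
m(c)=\sum_{i=1}^n\frac{|\Omega|}{a_i}\Big(\frac{\cot(\sqrt c\,a_i)}{\sqrt c}+\frac1c\sum_{j\ne i}\frac1{a_j}\Big)
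\]
is continuous and strictly decreasing near $\mu_2$. For $c<\mu_2$, Proposition \ref{criterion} gives $\lambda_{m(c)}=c$. By continuity, $\lambda_{m(\mu_2)}=\mu_2$.

Now let $c$ be slightly larger than $\mu_2$. The function $v=\sin(\pi x_1/2a_1)$ has zero boundary mean, and $S(v,v|_{\pO})=(\mu_2-c)\int_\Omega v^2<0$. So $h_c$ is not optimal, by Lemma \ref{variation}. On the other hand, every nonzero Neumann eigenvalue with an even eigenfunction is at least $2\mu_2>c$. The proof of Proposition \ref{criterion}, with $\Gamma=\pO$ and restricted to even functions, shows that $h_c$ is the best even insulator of its mass. Hence no optimal insulator of mass $m(c)$ is even.

For ellipsoids, fix $m<m_0$ on $B$. On any domain symmetric about the origin, the best value $\lambda_m^{\rm ev}$ among even insulators is attained. It equals the minimum over even $u$ of
\[
\frac{\int_\Omega|\nabla u|^2\,dx+\frac1m\big(\int_{\pO}|u|\ds\big)^2}{\int_\Omega u^2\,dx},
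\]
while $\lambda_m$ is the minimum over all $u$. By Theorem \ref{ball}(3), $\lambda_m^{\rm ev}>\lambda_m$ on $B$. A linear change of variables close to the identity multiplies this quotient by a factor close to $1$, uniformly in $u$. So the strict inequality persists on all ellipsoids close to $B$. The general case follows by scaling.
\end{proof}

For cubes the argument above fails, because $u_{\mu_2}$ vanishes at the vertices. Theorem \ref{general} still gives uniqueness for small and for large masses, and the computation on the square in \cite{BB} produces a symmetric solution. We have not been able to treat the intermediate masses, and we propose the following.

\begin{conjecture}
Let $\Omega$ be a square and $b=0$. Then the optimal insulator is unique for every $m>0$.
\end{conjecture}

\end{document}
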